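\documentclass[12pt,reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coker}{coker}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fD}{\mathfrak{D}}
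\newcommand{\uk}{\underline{k}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Primes}{\mathfrak{Primes}}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\begin{document}

\title[Coinvariants of \'etale cohomology over higher local fields]{Coinvariants of \'etale cohomology over higher local fields and criteria for quasi-high Kummer-faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamamura proved that the \'etale cohomology of a proper smooth variety over a sub-$p$-adic field has no Galois coinvariants in positive degree. We extend this theorem to every field joined to a finite field by a chain of discrete valuations, in particular to all higher local fields. We also strengthen its conclusion to the finiteness of the coinvariants with $\widehat{\Z}$-coefficients. The main step shows that the vanishing passes from the residue field of any discrete valuation to the field itself, including $p$-adic coefficients over an imperfect residue field. Finally, we determine exactly which Galois extensions of finitely generated fields over $\Q_p$ satisfy the vanishing, and which satisfy the finiteness.
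\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section*{Introduction}

Kummer-faithful fields, introduced by Mochizuki (cf.\ \cite{Mochizuki}), are a standard class of base fields in anabelian geometry. Ozeki and Taguchi proposed a cohomological variant (cf.\ \cite{OT}). A perfect field $F$ is \emph{quasi-highly Kummer-faithful} if $H^i(X_{\overline F},\Q_\ell)_{G_{F'}}=0$ for all finite $F'/F$, all proper smooth varieties $X/F'$, all $i>0$ and all primes $\ell\neq\Char F$. They asked whether sub-$p$-adic fields have this property. For finite extensions of $\Q_p$, it follows from the $\ell$-adic and $p$-adic monodromy weight conjectures, by work of Jannsen (cf.\ \cite{Jannsen}).

Yamamura answered the question unconditionally (cf.\ \cite[Theorems A, B]{Y}). For $X$ proper and smooth of dimension $d$ over a finite extension $k$ of $\Q_p$, and for every prime $\ell$, he proved that $H^i(X_{\overline k},\Q_\ell(r))^{G_k}=0$ whenever
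\begin{equation}\tag{$*$}
i\neq 2d\quad\text{and}\quad r\notin\left[\max(0,i-d),\ \max(0,\min(i-1,d-1))\right].
\end{equation}
He also treated complete discrete valuation fields whose residue field is algebraic over $\F_p$. For such fields of mixed characteristic, he showed that the two notions of faithfulness agree (cf.\ \cite[Theorem D]{Y}). His results leave the following problems:
\begin{enumerate}[label=(\Alph*)]
\item Does the vanishing hold for larger residue fields, for instance over higher local fields? Does it hold integrally, for all primes at once?
\item Over which infinitely ramified extensions does it hold, and is it still equivalent to Kummer-faithfulness there?
\end{enumerate}

Our first theorem answers (A). We call $K$ an IDVF with last residue field $K_0$ if there is a chain $K=K_n,\dots,K_0$ in which each field is the residue field of a discrete valuation on the preceding one.

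\begin{introthm}[Theorem \ref{main}]
Let $K$ be a subfield of an IDVF whose last residue field $\F$ is algebraic over $\F_p$. Let $X$ be a proper smooth variety of dimension $d$ over $K$, and let $(i,r)$ satisfy $(*)$. Let $\ell$ run over all primes different from $\Char K$, so that $\ell=p$ is allowed if $\Char K=0$.
\begin{enumerate}
\item If $\F$ is quasi-finite, then $H^i(X_{\overline K},\Q_\ell(r))^{G_K}=0$ for every $\ell$, and $K^{\mathrm{perf}}$ is quasi-highly Kummer-faithful.
\item If $\F$ is finite, then the following groups are finite:
\[
\bigoplus_\ell H^i(X_{\overline K},\Q_\ell/\Z_\ell(r))^{G_K},\qquad \prod_\ell H^j(X_{\overline K},\Z_\ell)_{G_K}\quad(j>0).
\]
\end{enumerate}
\end{introthm}

Part (ii) applies to sub-$p$-adic fields, to higher local fields such as $\Q_p\{\!\{t\}\!\}$ and $\Q_p(\!(t)\!)$, and to their finitely generated extensions. For sub-$p$-adic fields and $j=1$, it is the finiteness of torsion on abelian varieties (cf.\ \cite[Proposition 2.9]{OT}). Over a finite extension of $\Q_p$, it is a short step from \cite{Y} and K.~Ito's work on torsion coefficients (cf.\ \cite{KIto}). See \cite{GKR} for related finiteness results over higher local fields.

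The hardest case is $\ell=p$ with an imperfect residue field. One cannot reduce to a perfect residue field, since the statement then becomes false (cf.\ Remark \ref{imperfect}). We define a condition $(\dagger)_\ell$ for every field and every prime $\ell$. Away from the characteristic, it is the vanishing of $\ell$-adic coinvariants. At the characteristic, it is a condition on Milnor $K$-groups. A further condition $(\dagger)_\infty$ is the vanishing with $\F_\ell$-coefficients for $\ell\gg0$. Theorem A rests on the following result, which is the cohomological counterpart of Murotani's theorem on Kummer-faithful fields (cf.\ \cite[Proposition 3.7]{Mu2}).

\begin{introthm}[Theorems \ref{ascent-l}, \ref{ascent-p}]
Let $k$ be any field with a discrete valuation, and let $\square\in\Primes\cup\{\infty\}$. If the residue field of $k$ satisfies $(\dagger)_\square$, then so does $k$.
\end{introthm}

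As a consequence, the equivalence in \cite[Theorem D]{Y} holds in every dimension:

\begin{introcor}[Corollary \ref{hlf}]
Let $K$ be a mixed-characteristic higher local field whose last residue field $\F$ is algebraic over $\F_p$. Then $K$ is quasi-highly Kummer-faithful if and only if it is Kummer-faithful, if and only if $\F$ is quasi-finite.
\end{introcor}

Next, we solve (B) for Galois extensions. A \emph{Weil integer} will mean an algebraic integer $\alpha\in p\Z_p$ all of whose complex conjugates have absolute value $p^{w/2}$, for one rational number $w>0$. Let $M_\alpha$ be the $\Z_p$-extension of $\Q_p$ in which $\alpha$ is a universal norm.

\begin{introthm}[Theorem \ref{galois}]
Let $L$ be a Galois extension of a finitely generated field over $\Q_p$, and let $\F_L$ be the residue field of $L\cap\overline{\Q}_p$.
\begin{enumerate}
\item $L$ is quasi-highly Kummer-faithful if and only if $\F_L$ is quasi-finite and $L$ contains $M_\alpha$ for no Weil integer $\alpha$.
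\item The groups $H^i(X_{\overline L},\widehat\Z)_{G_{L'}}$ are finite for all finite $L'/L$, all proper smooth varieties $X/L'$ and all $i>0$ if and only if $L$ is quasi-highly Kummer-faithful and $\F_L$ is finite.
\end{enumerate}
In particular, both properties depend only on $L\cap\Q_p^{\mathrm{ab}}$.
\end{introthm}

\begin{introcor}[Corollary \ref{LT}]
The Lubin--Tate extension attached to a uniformizer $\varpi$ of a finite extension $k/\Q_p$ is quasi-highly Kummer-faithful if and only if $N_{k/\Q_p}(\varpi)$ is not a Weil integer. Neither of the properties ``Kummer-faithful'' and ``quasi-highly Kummer-faithful'' implies the other.
\end{introcor}

The closest earlier results on (B) are those of Ozeki, who related Weil numbers to torsion points over Lubin--Tate extensions (cf.\ \cite{OzekiLT}, \cite{Ozeki}). Our use of determinants follows the work around Imai's theorem (cf.\ \cite{KT}, \cite{OzekiLT}).

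We do not enlarge the range $(*)$. The monodromy weight conjectures predict vanishing for all $r>i/2$, and we do not prove the first further case, $i=3$ and $r=2$.

\section{Notations and conventions}

\noindent\textbf{Fields:}

For a field $F$, we write $\overline F$, $F^{\mathrm{perf}}$ and $G_F$ for an algebraic closure, the perfect closure and the absolute Galois group. If $k$ has a discrete valuation, then $\cO_k$, $\pi$ and $\uk$ denote its valuation ring, a uniformizer and its residue field. As in \cite{Y}, a CDVF is a complete discrete valuation field, and an MLF is a finite extension of $\Q_p$.

``IDVF'' stands for ``Iterated Discrete Valuation Field''. A higher local field is an IDVF with $n\geq1$ in which all the valuations are complete. It has mixed characteristic if $\Char K_n=0<\Char K_{n-1}$. The field $F(t)$ has a discrete valuation with residue field $F$, and discrete valuations extend to finite extensions. Hence a finitely generated extension of an IDVF is an IDVF, with last residue field finite over $K_0$.

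An algebraic extension $\F/\F_p$ is quasi-finite if $\ell^\infty\nmid[\F:\F_p]$ for every prime $\ell$. If $\F\supset\F_q$ and $\ell^\infty\nmid[\F:\F_p]$, then in any $\ell$-adic representation of $G_{\F_q}$ the image of $G_\F$ is open in that of $G_{\F_q}$.

\medskip\noindent\textbf{Cohomologies:}

A variety is separated, of finite type and geometrically integral. Let $\Primes$ be the set of prime numbers, and let $\square\in\Primes\cup\{\infty\}$. If $\square$ is a prime, we put $\Lambda=\Q_\square$. If $\square=\infty$, a statement about $\Lambda$ means that statement for $\Lambda=\F_\ell$ and all but finitely many $\ell$. The exceptions may depend on the fields, varieties and twists in the statement.

For $X$ proper and smooth over $F$, and $\square\neq\Char F$, we put $H^i(X)=H^i(X_{\overline F},\Lambda)$. For $X$ projective and $\ell\gg0$, the groups $H^i(X_{\overline F},\Z_\ell)$ are torsion-free and satisfy the hard Lefschetz theorem (cf.\ \cite{Gabber}). Torsion-freeness extends to proper $X$ by an alteration.

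\medskip\noindent\textbf{Semi-stable pairs:}

Let $k$ be a CDVF. A \emph{semi-stable pair} $(\fX,\fD)$ is a projective strictly semi-stable pair over $\cO_k$ in the sense of \cite[6.3]{deJong}, with horizontal divisor $\fD$, whose generic fiber $X$ is a variety. We write $d=\dim X$, $D=\fD_k$, $Y=\fX_{\uk}$ and $T=Y\cup\fD$. Thus $\fX$ is locally \'etale over $\cO_k[x_0,\dots,x_d]/(x_0\cdots x_a-\pi)$, with $T$ given by $x_0\cdots x_b=0$ for some $b\geq a$. After a finite extension of $k$, every proper variety with a proper closed subset has an alteration of the form $X$, in which the preimage of the subset is $D$ (cf.\ \cite[Theorem 6.5]{deJong}).

A \emph{stratum} is a connected component of an intersection of components of $T$. It is \emph{vertical} if it lies in $Y$. After a finite unramified extension, we always assume that the vertical strata and the generic fibers of the other strata are geometrically connected. Let $Y^{(j)}$ be the disjoint union of the $(j+1)$-fold intersections of components of $Y$.

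Order the components of $T$. For $d\geq1$, let $\delta:\Z^{\pi_0(Y^{(d-1)})}\to\Z^{Y^{(d)}}$ be the coboundary map of the dual complex of $Y$, and let $\delta^t$ be its transpose. The matrices $\delta^t\delta$ and $\delta$ have the same rank over $\Q$. Therefore, for every $\square$,
\begin{equation}\label{pos}
\im\delta\cap\ker\delta^t=0\quad\text{with coefficients in }\Lambda .
\end{equation}
This is the positivity used in \cite[Proposition 1.5]{Y}.

\section{Vanishing away from the residue characteristic}

In this section, we prove Theorem B when $\square$ is not the residue characteristic. The argument of \cite{Y} uses Frobenius weights on the residue field. We replace them by a semisimplicity argument (cf.\ Lemma \ref{coker}).

\begin{defn}\label{def-l}
Let $F$ be a field and $\square\neq\Char F$. We say that $F$ satisfies $(\dagger)_\square$ (resp.\ $(\ddagger)_\square$) if $H^i(X)(r)^{G_{F'}}=0$ for every finite $F'/F$, every proper smooth variety $X/F'$ of any dimension $d$, and all $i,r$ with
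\[
r\geq\min(i,d)\text{ and }2r\neq i\qquad(\text{resp.\ } r<\max(0,i-d)).
\]
\end{defn}

These two ranges together cover $(*)$. Both conditions pass to finite extensions and, by base change, to subfields.

\begin{lem}\label{reduce}
Let $\square\neq\Char F$.
\begin{enumerate}
\item In Definition \ref{def-l}, it suffices to take $X$ projective and $i=d$. In checking this case, one may enlarge $F'$ and replace $X$ by a smooth alteration.
\item $(\dagger)_\square$ holds if and only if $H^j(X)_{G_{F'}}=0$ for all $F'$, $X$ and $j>0$.
\item Let $F$ be algebraic over $\F_p$. It satisfies $(\dagger)_\ell$ and $(\ddagger)_\ell$ if $\ell\neq p$ and $\ell^\infty\nmid[F:\F_p]$. It satisfies $(\dagger)_\infty$ and $(\ddagger)_\infty$ if it is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Pullback along an alteration is injective, so we may take $X$ projective. For $i>d$, the hard Lefschetz isomorphism $H^i(X)(r)\cong H^{2d-i}(X)(r+d-i)$ respects both ranges. For $i<d$, the group $H^i(X)$ injects into the cohomology of a smooth linear section of dimension $i$, or of a point if $i=0$.

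(ii) The dual of $H^j(X)_{G_{F'}}$ is $H^{2d-j}(X)(d)^{G_{F'}}$, which gives one direction. Conversely, for $r\geq\max(d,1)$, the dual of $H^d(X)(r)$ is a direct summand of $H^{2r-d}(X\times\PP^{r-d})$.

(iii) Descend a projective $X$ to $\F_q$. The characteristic polynomial $P$ of geometric Frobenius on $H^i$ lies in $\Z[t]$ and is independent of $\ell$. If $2r\neq i$, no root of $P$ is $q^r$ times a root of unity. Hence no open subgroup of $G_{\F_q}$ has invariants in $H^i(X_{\overline F},\Q_\ell(r))$, and $P(q^r)$ is an $\ell$-adic unit for $\ell\gg0$.
\end{proof}

By (ii), $F^{\mathrm{perf}}$ is quasi-highly Kummer-faithful if and only if $F$ satisfies $(\dagger)_\ell$ for all primes $\ell\neq\Char F$.

\begin{lem}\label{coker}
Let $\square\neq\Char F$. Let $V'$ and $V$ be finite direct sums of groups $H^j(Z)(s)$, with $Z/F$ projective and smooth and with $j-2s$ constant. Let $f:V'\to V$ be induced by algebraic correspondences over $F$. If $V^{G_{F'}}=0$ for every finite $F'/F$, then $(\Coker f)^{G_F}=0$.
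\end{lem}
\begin{proof}
Descend the data to a finitely generated subfield $F_0\subset F$.

Suppose that $\Char F=0$, and embed $F_0$ in $\mathbb C$. Ample classes and the Lefschetz decomposition give a polarization of the rational Hodge structure underlying $V$. The resulting pairing on $V$ is Galois-equivariant. A polarization is nondegenerate on every Hodge substructure, and this persists modulo $\ell\gg0$ for a given substructure. Hence $V=\im f\oplus(\im f)^\perp$, and $\Coker f$ embeds in $V$.

Suppose that $\Char F=p$. Spread the data out over a smooth variety $S/\F_q$ with function field $F_0$. The group $\pi_1(S_{\overline\F_q})$ acts semisimply on $V$, by \cite[3.4.13]{WeilII} for $\Q_\ell$ and by \cite[Theorem 1.1]{CHT} for $\F_\ell$ with $\ell\gg0$. Its image therefore spans a semisimple algebra $A\subset\operatorname{End}(V)$.

Let $b=\dim V$, which is independent of $\ell$, and let $\Phi\in\pi_1(S)$ lift Frobenius. The center of $A$ is an \'etale algebra of dimension at most $b$, so conjugation by $\Phi^{b!}$ is trivial on it. By the Skolem--Noether theorem, $\Phi^{b!}$ acts as $ac$, where $a\in A^\times$ and $c$ commutes with $A$. Thus $B=A[c]$ is the span of the image of $\pi_1(S_{\F_{q^{b!}}})$, and $c$ is central in $B$. Put $F'=F\F_{q^{b!}}$. Then $G_{F'}$ acts through $B$ on $V$ and on $\Coker f$.

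Assume that $(\Coker f)^{G_{F'}}\neq0$. This space is stable under $c$, so it contains a vector $v\neq0$ killed by $P(c)$ for some irreducible $P\in\Lambda[t]$. Since $\Lambda$ is perfect, the algebra $A\otimes\Lambda[t]/(P)$ is semisimple. Hence so is its quotient $B/P(c)B$. It follows that a simple summand $M$ of $Bv$ has nonzero $G_{F'}$-invariants. Now $M$ is a constituent of $\ker P(c)^{j+1}/\ker P(c)^j$ for some $j$, the kernels being taken in $V$. The operator $P(c)^j$ embeds this quotient in the semisimple module $\ker P(c)$. So $M$ embeds in $V$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{ascent-l}
Let $k$ be a field with a discrete valuation, and let $\square\neq\Char\uk$. If $\uk$ satisfies $(\dagger)_\square$ (resp.\ $(\ddagger)_\square$), then so does $k$.
\end{thm}
\begin{proof}
We may complete $k$. By Lemma \ref{reduce}, we may assume that $X$ is the generic fiber of a semi-stable pair with $\fD=\emptyset$. We must show that $H^d(X)(r)^{G_k}=0$ for $r\geq\max(d,1)$ (resp.\ $r<0$). We use the $G_k$-equivariant weight spectral sequence (cf.\ \cite{RZ}, \cite[Corollary 2.2.4]{Saito})
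\begin{equation}\label{wss}
E_1^{a,b}=\bigoplus_{s\geq\max(0,-a)}H^{b-2s}(Y^{(a+2s)})(-s)\Longrightarrow H^{a+b}(X).
\end{equation}
Its differentials $d_1$ are signed sums of restriction and Gysin maps, and it degenerates at $E_2$. For $\Q_\ell$, the degeneration is \cite[Theorem 0.1]{Nakayama}; for $\F_\ell$ with $\ell\gg0$, see \cite{KIto}. (Nakayama's proof also covers the latter case. It reduces to a log variety over a finite field. There the characteristic polynomials of Frobenius on terms of different weights are coprime modulo $\ell\gg0$.)

For $a+b=d$, the summands of $E_1^{a,b}(r)$ have the form $H^j(Z)(r-s)$, where $Z$ is a stratum and $j=b-2s$. If $r<0$, then $r-s<0$, and $(\ddagger)_\square$ applies to every summand. If $r\geq\max(d,1)$, then
\[
r-s\geq d-s=j+(a+s)\geq j .
\]
So $(\dagger)_\square$ applies unless $j=r-s=0$, which forces $r=d$ and $a=-d$. Since $E_2^{a,b}$ embeds in the cokernel of $d_1$, Lemma \ref{coker} shows that $E_2^{a,b}(r)$ has no invariants outside this one case.

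It remains to show that, for $d\geq1$, an invariant $x\in H^d(X)(d)$ has zero image $c$ in the quotient $E_2^{-d,2d}(d)=\ker\delta^t$. Let $\sigma$ be an element of inertia generating its quotient $\Z_\ell(1)$. Up to twist, $(\sigma-1)^d$ induces the natural map
\[
E_2^{-d,2d}=\ker\delta^t\longrightarrow\Coker\delta=E_2^{d,0}.
\]
This map is injective by \eqref{pos}. Since $(\sigma-1)x=0$, we get $c=0$.
\end{proof}

\section{Vanishing at the residue characteristic}

In this section, we prove the remaining case of Theorem B. We represent an invariant class by symbols and show that its specialization vanishes (Proposition \ref{residues}). We then show that specialization is injective (Propositions \ref{inj-p} and \ref{inj-0}).

Fix a prime $p$. For a field $E$, put $\hK_m(E)=\varprojlim_nK^M_m(E)/p^n$, where $K^M_m$ is Milnor's $K$-group. Residues are normalized by $\partial\{\pi,u_2,\dots,u_m\}=\{\bar u_2,\dots,\bar u_m\}$ for units $u_j$. Thus $\partial(\{u\}\xi)=-\{\bar u\}\partial\xi$ for a unit $u$. We use the following facts:
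\begin{enumerate}[label=(K\arabic*)]
\item On an excellent scheme, the residue maps form a complex (cf.\ \cite{Kato}).
\item If $\Char E=p$, then $\dlog:K^M_m(E)/p^n\to W_n\Omega^m_E$ is injective (cf.\ \cite[\S2]{BK}), and $K^M_m(E)$ has no $p$-torsion (cf.\ \cite{Izh}). Hence $\hK_m(E)$ is torsion-free. By the norm map, it injects into $\hK_m(E')$ for $E'/E$ finite.
\item If $\Char E=0$, then $K^M_m(E)/p^n\cong H^m(E,\Z/p^n(m))$ (cf.\ \cite{Voe}). This is compatible, up to sign, with residues at valuations of residue characteristic zero.
\end{enumerate}
A class is \emph{unramified} along a prime divisor if its residue there is zero.

\begin{lem}\label{symbols}
Let $B$ be an excellent regular local ring containing an infinite field of characteristic $p$. Let $x_1,\dots,x_a$ be part of a regular system of parameters. If $\xi\in K^M_m(\operatorname{Frac}B)/p^n$ is unramified outside $x_1\cdots x_a=0$, then $\xi$ is a sum of symbols with entries in $B[1/x_1\cdots x_a]^\times$.
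\end{lem}
\begin{proof}
The Gersten complex of $K^M_m(B)$ is exact (cf.\ \cite{Kerz}). It stays exact modulo $p^n$ by (K2), which settles the case $a=0$. Let $a>0$. By (K1) and induction on $a$, the residue of $\xi$ along $x_a$ is a sum of symbols with entries in $(B/x_a)[1/x_1\cdots x_{a-1}]^\times$. Lift the entries to $B[1/x_1\cdots x_{a-1}]^\times$ to obtain a class $\xi'$. Then $\xi-\{x_a\}\xi'$ is unramified outside $x_1\cdots x_{a-1}=0$, and induction applies again.
\end{proof}

In particular, over an infinite field of characteristic $p$, unramified classes remain unramified under dominant morphisms of smooth varieties. For a variety $Z/F$ and $\xi\in\hK_m(F(Z))$, we write $\bar\xi$ for the image of $\xi$ in $\hK_m(\overline F(Z))$.

\begin{defn}\label{def-p}
A field $F$ of characteristic $p$ satisfies $(\dagger)_p$ if the following holds for every finite $F'/F$ and every projective smooth variety $Z/F'$ of dimension $m\geq1$. If $\xi\in\hK_m(F'(Z))$ is unramified on a dense open subset of $Z$, and $\bar\xi$ is unramified on all of $Z_{\overline F}$, then $\bar\xi=0$.
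\end{defn}

This condition passes to finite extensions. It also passes to subfields, because $K^M_m(\overline F(Z))/p^n\to K^M_m(\overline F_1(Z))/p^n$ is injective for every extension $F_1/F$. Indeed, a relation over $\overline F_1(Z)$ holds over $\overline F(Z\times B)$ for some smooth variety $B/\overline F$, and can be specialized at a closed point of $B$.

\begin{lem}\label{base-p}
An algebraic extension $\F/\F_p$ with $p^\infty\nmid[\F:\F_p]$ satisfies $(\dagger)_p$.
\end{lem}
\begin{proof}
Take $F'$, $Z$ and $\xi$ as in Definition \ref{def-p}, and descend $Z$ to $Z_0/\F_q$. By Lemma \ref{symbols}, $\dlog\bar\xi\in H^0(Z_{\overline\F},W\Omega^m)$. Its crystalline class is a $G_{F'}$-invariant vector in the finite-dimensional $p$-adic representation $H^m_\crys(Z_{\overline\F})[1/p]^{\varphi=p^m}$ of $G_{\F_q}$. After enlarging $q$, this vector is $G_{\F_q}$-invariant. It then lies in $H^m_\crys(Z_0)[1/p]^{\varphi=p^m}$. This space is zero, since Frobenius has weight $m\neq2m$ (cf.\ \cite{KM}). The slope spectral sequence degenerates modulo torsion (cf.\ \cite[II.3.2]{Illusie}). Hence $\dlog\bar\xi$ is torsion, and $\bar\xi=0$ by (K2).
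\end{proof}

Until Theorem \ref{ascent-p}, let $k$ be a CDVF with $\Char\uk=p$, and let $(\fX,\fD)$ be a semi-stable pair over $\cO_k$. For a component $Z$ of $Y$, define
\[
s_Z:\hK_m(k(X))\to\hK_m(\uk(Z)),\qquad s_Z(\xi)=\partial_Z(\{\pi\}\xi).
\]
Since $-1$ is a $p^n$-th power in $\uk$, this map sends $\{f_1,\dots,f_m\}$ to the symbol of the reductions of the $f_j/\pi^{v_Z(f_j)}$. The scheme $\fX$ is smooth over $\cO_k$ at the generic point of $Z$, so the same construction works over every finite extension of $k$. In the limit we obtain
\[
\bar s_Z:\hK_m(\overline k(X))\to\hK_m(\overline{\uk}(Z)),\qquad\{f_1,\dots,f_m\}\mapsto\{\overline{f_1/c_1},\dots,\overline{f_m/c_m}\},
\]
where $c_j\in\overline k^\times$ has the same valuation as $f_j$. The choice of $c_j$ does not matter, because $\overline{\uk}^\times$ is divisible. Thus
\begin{equation}\label{sp}
\overline{s_Z(\xi)}=\bar s_Z(\bar\xi).
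\end{equation}

\begin{prop}\label{residues}
Assume that $\uk$ satisfies $(\dagger)_p$ and that $d\geq1$. Let $\xi\in\hK_d(k(X))$ be unramified on $X\setminus D$, with $\bar\xi$ unramified on $X_{\overline k}$. Then $\bar s_Z(\bar\xi)=0$ for every component $Z$ of $Y$.
\end{prop}
\begin{proof}
Put $\eta=\{\pi\}\xi$. Both $\xi$ and $\eta$ are unramified outside $T$. For a stratum $Z$, let $\xi_Z$ and $\eta_Z$ be their iterated residues along the components of $T$ containing $Z$, taken in increasing order. By (K1), permuting these components multiplies the result by the sign of the permutation. Also by (K1), the result is unramified outside the smaller strata. If $Z$ is vertical of dimension $m$, then $\eta_Z\in\hK_m(\uk(Z))$. We prove that $\overline{\eta_Z}=0$ for all vertical strata. By \eqref{sp}, the case $m=d$ is the assertion.

First, let $Z$ lie in a component $\fD_h$ of $\fD$. The generic fiber of $\fD_h$ is smooth over $k$, so the hypothesis on $\bar\xi$ gives $\overline{\partial_{\fD_h}\xi}=0$. If $Z$ is a component of the special fiber of $\fD_h$, then $\eta_Z=\pm s_Z(\partial_{\fD_h}\xi)$. Hence $\overline{\eta_Z}=0$, by \eqref{sp} applied to $\fD_h$. For smaller $Z$, take further residues. These commute with extension to $\overline{\uk}$, because the strata are smooth.

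Next, consider the remaining strata of dimension zero, which are the points $P\in Y^{(d)}$. Put $c(P)=\eta_P\in\Z_p$. For a component $C$ of $Y^{(d-1)}$, put $b(C)=\xi_C\in\Z_p$. In $\cO_{\fX,P}$, write $\pi=x_0\cdots x_d$, where the $x_j$ define the components through $P$ in increasing order. Let $\partial_j$ be the residue along $x_j$, and let $C_j$ be the curve defined by the $x_i$ with $i\neq j$. Near $P$, the class $\{x_j\}\xi$ is unramified outside $T$. Therefore
\[
\partial_d\cdots\partial_0(\{x_j\}\xi)=(-1)^{d-j}\,\partial_j\,\partial_d\cdots\widehat{\partial_j}\cdots\partial_0(\{x_j\}\xi)=(-1)^j\,b(C_j).
\]
Summing over $j$ gives $c=\delta b$. On the other hand, the residues of $\eta_C\in\hK_1(\uk(C))$ sum to zero, because principal divisors on $C$ have degree zero. The residues at points of $C\cap\fD$ vanish by the previous paragraph. The residue at $P$ is $(-1)^{d-j}c(P)$ if $C=C_j$. Hence $\delta^tc=0$, and $c=0$ by \eqref{pos}.

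Finally, let $Z$ be vertical of dimension $m\geq1$. The class $\eta_Z$ is unramified outside the smaller strata. By induction on $m$, the class $\overline{\eta_Z}$ is unramified everywhere. So $\overline{\eta_Z}=0$ by $(\dagger)_p$.
\end{proof}

The next proof is a form of Dwork's trick of iterating Frobenius.

\begin{prop}\label{inj-p}
Assume that $\Char k=p$. Let $\xi\in\hK_d(k(X))$ be unramified on $X\setminus D$. If $\bar s_Z(\bar\xi)=0$ for every component $Z$ of $Y$, then $\bar\xi=0$.
\end{prop}
\begin{proof}
Write $\cO_k=\uk[\![t]\!]$ with $t=\pi$. By the injectivity noted after Definition \ref{def-p}, we may extend scalars and assume that $\uk$ is algebraically closed. Put $W=W(\uk)$.

We use the following facts about a log smooth scheme of Cartier type over a perfect field with a fine log structure. The complex $W_n\omega^\bullet$ computes its log crystalline cohomology, functorially and compatibly in $n$ (cf.\ \cite[Theorem 4.19]{HK}, \cite[\S7]{Nakkajima}). Let $W_n\omega^d_{\log}\subset W_n\omega^d$ be the subsheaf generated by $d$-fold products of $\dlog$'s of sections of the log structure. Its sections are closed, so there is a functorial map
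\[
\cl:H^0(W_n\omega^d_{\log})\to H^d_\crys,\qquad\text{with}\quad\varphi\circ\cl=p^d\cl .
\]
By \cite[Theorem 4.4]{HK} and the Cartier isomorphism, $W_n\omega^d$ is a successive extension of subsheaves of the locally free sheaves $\omega^j$. On a reduced scheme, its sections are therefore determined at the generic points. In the proper case, the slope spectral sequence degenerates modulo torsion (cf.\ \cite{Lorenzon}).

Give $\fX$ the log structure defined by $T$. Give $S=W[\![t]\!]$ the log structure defined by $t$ and the Frobenius lift $t\mapsto t^p$. Then $\fX$ is proper, integral and log smooth over $S/p$. By base change (cf.\ \cite[2.23]{HK}), the complexes $R\Gamma_\crys(\fX/(S/p^n))$ are the reductions of a perfect complex $\mathcal C$ over $S$. Moreover, $\mathcal C\otimes^L_SS/t$ is the log crystalline cohomology of $Y$ over the log point. Thus
\[
M=H^d(\mathcal C)=\varprojlim_nH^d_\crys(\fX/(S/p^n))
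\]
is a finitely generated $S$-module with a semilinear map $\varphi$, and $M/tM$ injects into $H^d_\crys(Y/W)$.

We now attach an element $c\in M$ to $\xi$. By N\'eron desingularization, $\cO_k$ is the filtered union of its smooth $\uk[t]$-subalgebras $A$. For large $A$, the pair $(\fX,T)$ and its \'etale charts descend to $(\fX_A,T_A)$ over $A$. The charts show that $\fX_A$ is smooth over $\uk$ and that $T_A$ has normal crossings. By Lemma \ref{symbols}, the class $\xi\bmod p^n$ is, on each member of a finite open cover of $\fX$, a sum of symbols of functions invertible outside $T$. For large $A$, these expressions and their equality in the function field descend to $\fX_A$. Their $\dlog$'s glue to a section $\omega_n\in H^0(\fX_A,W_n\omega^d_{\log})$, where $\uk$ carries the trivial log structure. Pull $\cl(\omega_n)$ back to $H^d_\crys(\fX/(S/p^n))$. By functoriality, the resulting classes are independent of $A$ and compatible in $n$. They define $c\in M$ with $\varphi(c)=p^dc$.

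The image of $c$ in $H^d_\crys(Y/W_n)$ is $\cl(\omega_n|_Y)$, where forms on $Y$ are taken relative to the log point. There $\dlog t=0$. So at the generic point of a component $Z$, the form $\omega_n|_Y$ equals $\dlog s_Z(\xi)=0$. Hence $\omega_n|_Y=0$ for all $n$, and $c\in tM$. It follows that
\[
p^{dj}c=\varphi^j(c)\in t^{p^j}M\qquad\text{for all }j\geq0 .
\]
By Krull's intersection theorem over $S[1/p]$, the element $c$ is killed by a nonzero element of $S$.

The Frobenius lift defines a map $S\to W(\overline k)$ with $t\mapsto[t]$. It is injective, since it is injective modulo $p$. Hence the image of $c$ in $H^d_\crys((X,D)_{\overline k}/W(\overline k))$ is torsion. This image is $\cl(\dlog\bar\xi)$. By the slope spectral sequence, $\dlog\bar\xi$ is torsion. So $\bar\xi=0$ by (K2).
\end{proof}

The first step of the next proof is a local invariant cycle theorem in slope zero. For finite residue fields, compare \cite{Wu}.

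\begin{prop}\label{inj-0}
Assume that $\Char k=0$ and $\fD=\emptyset$. Put $V=H^d(X_{\overline k},\Q_p)$.
\begin{enumerate}
\item $V(r)^{G_k}=0$ for $r\notin[0,d]$.
\item Let $x\in H^d(X_{\overline k},\Z_p(d))^{G_k}$, and let $\bar\xi\in\hK_d(\overline k(X))$ be its restriction to the generic point. If $\bar s_Z(\bar\xi)=0$ for every component $Z$ of $Y$, then $x$ is torsion.
\end{enumerate}
\end{prop}
\begin{proof}
Embed $k$ in a CDVF with the same uniformizer and with residue field $\overline{\uk}$. The hypotheses are preserved, so we may assume that $\uk$ is algebraically closed. By \cite[Theorem 0.2]{Tsuji}, $V$ is semi-stable, and $M=D_{\mathrm{st}}(V)$ is the rational log crystalline cohomology of $Y$. The Hodge filtration of $M_k\cong H^d_{\mathrm{dR}}(X)$ has its jumps in $[0,d]$, which proves (i).

For (ii), let $U$ be the image of the specialization map $H^d(Y,\Q_p)\to V$. It is a trivial representation of $G_k$. Cup product with $x$ defines an equivariant map $\lambda:V\to\Q_p$. By Poincar\'e duality, it suffices to show that $\lambda=0$.

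\smallskip
\emph{Step 1: if $\lambda|_U=0$, then $\lambda=0$.}
Let $M_0\subset M$ be the part of slope zero. By the slope spectral sequence, the part of slope $<1$ is $H^d(Y,W\cO_Y)[1/p]$. By the Artin--Schreier--Witt sequence, the natural map $H^d(Y,\Q_p)\to M$ therefore induces an isomorphism $H^d(Y,\Q_p)\otimes W(\uk)[1/p]\cong M_0$. The monodromy operator kills $M_0$. Weak admissibility then gives $(M_0)_k\cap\mathrm{Fil}^1=0$. Hence
\begin{equation}\label{toO}
H^d(Y,\Q_p)\longrightarrow M_k/\mathrm{Fil}^1=H^d(X,\cO_X)
\end{equation}
is injective.

The map \eqref{toO} is induced by $\Z/p^n\to\cO_\fX/p^n$. Indeed, the Hyodo--Kato isomorphism is defined by the unique Frobenius-equivariant lifting of $M$ to crystalline cohomology over the divided power envelope of $W(\uk)[t]\to\cO_k$ (cf.\ \cite[\S5]{HK}). Classes from the constant sheaf are Frobenius-invariant there, so this lifting respects them.

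Let $C$ be the completion of $\overline k$. The map $H^d(Y,\Q_p)\to V\otimes C=H^d(X_{C,\text{pro\'et}},\widehat\cO)$ is thus the composite of \eqref{toO} with the edge map of the Hodge--Tate spectral sequence (cf.\ \cite[\S3]{Scholze}). That sequence degenerates, so the composite is injective. Hence $\dim U=\dim M_0$, and $D_{\mathrm{st}}(U)=M_0$. The map $D_{\mathrm{st}}(\lambda)$ kills the parts of nonzero slope. If it also kills $M_0$, then $\lambda=0$.

\smallskip
\emph{Step 2: $x\cup z=0$ for every $n$ and every $z\in H^d(Y,\Z/p^n)$.}
Let $\Psi=R^d\Psi(\Z/p^n(d))$ be the sheaf of geometric nearby cycles on $Y$. The nearby cycles vanish in degrees $>d$, by the affine Lefschetz theorem. A scheme of finite type over $\uk$ has $p$-cohomological dimension at most its dimension (cf.\ \cite[X, 5.2]{SGA4}). Hence
\[
H^{2d}(X_{\overline k},\Z/p^n(d))=H^d(Y,\Psi).
\]
Under this identification, $x\cup z$ is, up to sign, the product of $z$ with the section $x_\Psi\in H^0(Y,\Psi)$ defined by $x$.

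On the smooth locus of $Y$, there is a surjection $\rho:\Psi\to W_n\Omega^d_{\log}$ sending a symbol of units to the $\dlog$ of its reduction (cf.\ \cite[Theorem 1.4]{BK}, in the limit over finite extensions of $k$). It commutes with \'etale localization. Put $\mathcal N=\ker\rho$. At the generic point of a component $Z$, we have $\rho(x_\Psi)=\dlog\bar s_Z(\bar\xi)=0$. So $x_\Psi$ lies in $\mathcal N$ on the whole smooth locus.

A general linear projection gives a finite flat map $f:\fX\to\PP^d_{\cO_k}$ that is \'etale at the generic points of $Y$. Choose a dense open subset $P^\circ\subset\PP^d_{\uk}$ over which $f$ is \'etale, and put $Y^\circ=f^{-1}(P^\circ)$. Since $\dim(Y\setminus Y^\circ)<d$, the class $z$ lifts to $H^d_c(Y^\circ,\Z/p^n)$. Thus $x\cup z$ comes from $H^d_c(Y^\circ,\mathcal N)$.

Let $\Psi'$, $\rho'$ and $\mathcal N'$ be the corresponding objects for $\PP^d_{\cO_k}$. Over $P^\circ$, the trace $f_*\Psi\to\Psi'$ is the sum over the sheets of an \'etale cover, so it carries $f_*\mathcal N$ into $\mathcal N'$. Therefore $f_*(x\cup z)$ lies in the kernel of
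\[
\rho':\ \Z/p^n\cong H^d(\PP^d_{\uk},\Psi')\longrightarrow H^d(\PP^d_{\uk},W_n\Omega^d_{\log})\cong\Z/p^n .
\]
This map is surjective, because $H^{d+1}(\PP^d_{\uk},\mathcal N')=0$. So it is bijective, and $f_*(x\cup z)=0$. As $f_*$ is an isomorphism on $H^{2d}$, we conclude that $x\cup z=0$.
\end{proof}

\begin{thm}\label{ascent-p}
Let $k$ be a field with a discrete valuation whose residue field has characteristic $p$ and satisfies $(\dagger)_p$. Then $k$ satisfies $(\dagger)_p$. If $\Char k=0$, then $k$ also satisfies $(\ddagger)_p$.
\end{thm}
\begin{proof}
We may complete $k$ and replace it by finite extensions.

Let $\Char k=p$, and take a variety and a class $\xi$ as in Definition \ref{def-p}. By Lemma \ref{symbols} and (K2), we may pull $\xi$ back along an alteration. So we may assume that the variety is the generic fiber $X$ of a semi-stable pair, and that $\xi$ is unramified on $X\setminus D$. Propositions \ref{residues} and \ref{inj-p} give $\bar\xi=0$.

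Let $\Char k=0$. By Lemma \ref{reduce} and Proposition \ref{inj-0}(i), it remains to show that $H^d(X_{\overline k},\Q_p(d))^{G_k}=0$ for a semi-stable pair with $\fD=\emptyset$ and $d\geq1$. The continuous Hochschild--Serre spectral sequence of $X$ degenerates rationally, by the hard Lefschetz theorem (cf.\ \cite{Deligne68}, \cite{JannsenCont}). So a given invariant class has a multiple $x$, by a nonzero integer, that comes from $\varprojlim_nH^d(X,\Z/p^n(d))$. By (K3), the restriction of this lift to the generic point is a class $\xi\in\hK_d(k(X))$ that is unramified on $X$. Propositions \ref{residues} and \ref{inj-0}(ii) show that $x$ is torsion.
\end{proof}

\begin{rem}\label{imperfect}
Let $k=\Q_p\{\!\{t\}\!\}$, so that $\uk=\F_p(\!(t)\!)$. Embed $k$ in $k'=W(\uk^{\mathrm{perf}})[1/p]$ by $t\mapsto[t]$. The Tate curve over $\Z(\!(t)\!)$ defines an elliptic curve over $k$. The elements $[t^{1/p^n}]$ give $k'$-rational points of order $p^n$ on it. So $k'$ does not satisfy $(\dagger)_p$, whereas $k$ does, by Lemma \ref{base-p} and Theorem \ref{ascent-p}.
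\end{rem}

\section{Criteria for quasi-highly Kummer-faithful fields}

In this section, we first apply the preceding results to chains of discrete valuations. We then treat infinite Galois extensions.

\begin{thm}\label{main}
Let $K$ be a subfield of an IDVF whose last residue field $\F$ is algebraic over $\F_p$. Let $\ell$ run over the primes different from $\Char K$.
\begin{enumerate}
\item If $\F$ is quasi-finite, then $K$ satisfies $(\dagger)_\ell$ and $(\ddagger)_\ell$ for every $\ell$.
\item If $\F$ is finite, then for every proper smooth variety $X/K$, every $(i,r)$ satisfying $(*)$ and every $j>0$, the groups $\bigoplus_\ell H^i(X_{\overline K},\Q_\ell/\Z_\ell(r))^{G_K}$ and $\prod_\ell H^j(X_{\overline K},\Z_\ell)_{G_K}$ are finite.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $K_n,\dots,K_0=\F$ be the chain, with $K\subset K_n$. For $\ell\neq p$, start from Lemma \ref{reduce}(iii) and apply Theorem \ref{ascent-l} $n$ times. Now let $\ell=p$ and $\Char K=0$. By Lemma \ref{base-p} and Theorem \ref{ascent-p}, the members of characteristic $p$ satisfy $(\dagger)_p$. By the same theorem, the member of characteristic zero with smallest index satisfies $(\dagger)_p$ and $(\ddagger)_p$. Theorem \ref{ascent-l} handles the remaining steps.

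(ii) By (i), each summand and each factor is finite. By Lemma \ref{reduce}(iii) and Theorem \ref{ascent-l}, $K$ satisfies $(\dagger)_\infty$ and $(\ddagger)_\infty$. For $\ell\gg0$, the $\Z_\ell$-cohomology of $X$ is torsion-free. Then the $\ell$-torsion of the summand at $\ell$ is $H^i(X_{\overline K},\F_\ell(r))^{G_K}=0$. Likewise, the reduction modulo $\ell$ of the factor at $\ell$ is $H^j(X_{\overline K},\F_\ell)_{G_K}=0$. So almost all summands and factors vanish.
\end{proof}

\begin{cor}\label{hlf}
Let $K$ be a mixed-characteristic higher local field whose last residue field $\F$ is algebraic over $\F_p$. The following are equivalent:
\begin{enumerate}
\item $\F$ is quasi-finite.
\item $K$ is quasi-highly Kummer-faithful.
\item $K$ is Kummer-faithful.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{main}, and (i)$\Rightarrow$(iii) is \cite[Corollary 2.6]{Mu1}. Each of (ii) and (iii) passes to the subfield $W(\F)[1/p]$ of $K$, and hence implies (i) by \cite[Theorem D]{Y}.
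\end{proof}

We turn to Galois extensions. We use the following notation:
\begin{itemize}
\item $v$ and $\log$ are the valuation and logarithm on $\Q_p^\times$, with $v(p)=1$ and $\log p=0$;
\item $\chi$ is the $p$-adic cyclotomic character;
\item $\deg:G_{\Q_p}\to\Z_p$ is the unramified homomorphism sending geometric Frobenius to $1$;
\item $\rec:\Q_p^\times\to G_{\Q_p}^{\mathrm{ab}}$ is the reciprocity map sending $p$ to a geometric Frobenius.
\end{itemize}
For nonzero $\alpha\in p\Z_p$, define $\lambda_\alpha=\log(\alpha)\deg-v(\alpha)\log\chi:G_{\Q_p}\to\Q_p$. Then
\begin{equation}\label{lambda}
\lambda_\alpha(\rec a)=v(a)\log\alpha-v(\alpha)\log a .
\end{equation}
So the kernel of $\lambda_\alpha$ cuts out the $\Z_p$-extension $M_\alpha$ in which $\alpha$ is a universal norm. Replacing $\alpha$ by a positive power does not change $M_\alpha$.

Let $k$ be an MLF with $q=p^f$ elements in its residue field, and let $\Phi\in G_k$ be a geometric Frobenius. A crystalline character $\psi:G_k\to\Q_p^\times$ has the form $\chi^{-n}\mu$ with $\mu$ unramified. The operator $\varphi^f$ acts on $D_{\mathrm{st}}(\psi)$ by $\alpha=q^n\mu(\Phi)$. If $n>0$, then
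\begin{equation}\label{char}
\log\psi=f^{-1}\lambda_\alpha|_{G_k}.
\end{equation}

\begin{lem}\label{bad}
If $\alpha$ is a Weil integer, then $M_\alpha$ does not satisfy $(\dagger)_p$.
\end{lem}
\begin{proof}
Choose a CM field $E\subset\overline\Q_p$ that is Galois over $\Q$ and contains $\alpha$. Normalize its valuations $u$ above $p$ by $u(p)=1$. After replacing $\alpha$ by a power, we have $\alpha\bar\alpha=p^w$, where $w$ and all $u(\alpha)$ are integers.

Complex conjugation is central in $\operatorname{Gal}(E/\Q)$, so it fixes either every $u$ or none. In the first case, $\alpha^2/p^w$ is a root of unity. Then $M_\alpha$ is the cyclotomic $\Z_p$-extension, and $H^2(\PP^1)$ violates $(\dagger)_p$.

In the second case, choose sets $\Sigma_1,\dots,\Sigma_w$, each containing exactly one member of every pair $\{u,\bar u\}$, such that each $u$ lies in exactly $u(\alpha)$ of them. For a suitable $h>0$, there are $p$-units $\gamma_j\in E$ with $u(\gamma_j)=h$ for $u\in\Sigma_j$ and $u(\gamma_j)=0$ otherwise. Put $f=2h$, $q=p^f$ and $\beta_j=p^h\gamma_j/\bar\gamma_j$. Then $\beta_j\bar\beta_j=q$ and $u(\beta_j)\in\{0,f\}$. The quotient $\beta_1\cdots\beta_w/\alpha^f$ is a unit with all complex absolute values $1$, hence a root of unity. After replacing the $\gamma_j$ by a common power, we have $\beta_1\cdots\beta_w=\alpha^f$.

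By Honda--Tate theory (cf.\ \cite{Tate}), $\beta_j$ is a Frobenius eigenvalue of an ordinary abelian variety $A_j/\F_q$. Let $X$ be the Serre--Tate canonical lift of $\prod_jA_j$ over $k=W(\F_q)[1/p]$. Its $p$-divisible group is the product of an \'etale and a multiplicative group. Hence $H^w(X_{\overline k},\Q_p)=\bigoplus_nU_n(-n)$, with each $U_n$ unramified. The number $\alpha^f\in\Q_p$ is an eigenvalue of $\varphi^f$ on $H^w_\crys$ of the reduction. So $H^w(X_{\overline k},\Q_p)$ has a quotient $\psi=\chi^{-n}\mu$ with $q^n\mu(\Phi)=\alpha^f$ and $n=v(\alpha)>0$. By \eqref{char}, $\psi$ is trivial over a finite extension of $kM_\alpha$.
\end{proof}

\begin{thm}\label{galois}
Let $K$ be finitely generated over $\Q_p$, and let $L/K$ be Galois. Let $\F_L$ be the residue field of $L_0=L\cap\overline\Q_p$.
\begin{enumerate}
\item $L$ is quasi-highly Kummer-faithful if and only if $\F_L$ is quasi-finite and $L$ contains $M_\alpha$ for no Weil integer $\alpha$.
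\item The groups $H^i(X_{\overline L},\widehat\Z)_{G_{L'}}$ are finite for all finite $L'/L$, all proper smooth varieties $X/L'$ and all $i>0$ if and only if $L$ is quasi-highly Kummer-faithful and $\F_L$ is finite.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions in (i) are necessary by Lemma \ref{bad}, and by \cite[Corollary E]{Y} applied to the maximal unramified extension of $\Q_p$ in $L$. The conditions in (ii) are necessary because $H^2(\PP^1_{\overline L},\widehat\Z)_{G_L}$ is dual to the group of roots of unity in $L$, which is infinite if $\F_L$ is.

We prove sufficiency. The image of $G_L$ in $G_{\Q_p}$ is $G_{L_0}$. Hence the conditions on $\F_L$ and on the $M_\alpha$ are unchanged by finite extensions of $L$. We may therefore replace $K$ and $L$ by $K'$ and $LK'$, for any finite $K'/K$. So we may assume that $X$ is projective and defined over $K$. It suffices to show that
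\[
Q=H^i(X)_{G_L}\qquad(i>0)
\]
vanishes when $\square$ is a prime, and also for $\square=\infty$ when $\F_L$ is finite. Since $L/K$ is Galois, $Q$ is a $G_K$-quotient of $H^i(X)$.

\smallskip
\emph{Reduction to an MLF.}
Put $k=K\cap\overline\Q_p$, and spread $X$ out to a projective smooth family over a smooth variety $S/k$. After enlarging $k$, there is a point $s\in S(k)$ whose fiber has an alteration $X'$ that is the generic fiber of a semi-stable pair. The action of $G_K$ on $Q$ factors through $\pi_1(S)$. Through the section $s$, the module $Q$ becomes a $G_k$-quotient of $H^i(X')$.

Embed $\overline k$ in $\mathbb C$. The Zariski closure of the monodromy of $\pi_1(S(\mathbb C))$ on rational Betti cohomology has semisimple identity component (cf.\ \cite[4.2.9]{HodgeII}). So the determinants of the absolutely irreducible constituents have finite order, say dividing $e$. By Burnside's theorem, these constituents remain absolutely irreducible modulo $\ell\gg0$. Hence $(\det Q)^e$ is trivial on $\pi_1(S_{\overline k})$. It is therefore a character of $G_k$, which can be computed through $s$. Since $G_L$ acts trivially on $Q$, we obtain
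\begin{equation}\label{det}
(\det Q)^e|_{G_{L_0}}=1 .
\end{equation}
Assume now that $Q\neq0$.

\smallskip
\emph{The case $\square\neq p$.}
Consider \eqref{wss} for $X'$. The group $G_k$ acts trivially on the submodule $E_\infty^{i,0}$ of $H^i(X')$. Since $k$ satisfies $(\dagger)_\square$, this submodule does not surject onto $Q$. The eigenvalues of $\Phi$ on $E_1^{a,b}$ are algebraic integers of absolute value $q^{b/2}$, independent of $\ell$. It follows that $\det Q$ is unramified, and that $\det(\Phi\mid Q)$ is the image of an algebraic integer $\beta$ of absolute value $>1$. Moreover, $\beta$ lies in a finite set independent of $\ell$.

If $\Lambda=\Q_\ell$, then $\det Q$ has infinite order. By \eqref{det}, $\ell^\infty$ divides $[\F_L:\F_q]$, a contradiction. If $\Lambda=\F_\ell$ and $m=[\F_L:\F_q]$ is finite, then \eqref{det} shows that $\ell$ divides the norm of $\beta^{em}-1\neq0$. This happens for only finitely many $\ell$.

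\smallskip
\emph{The case $\square=p$.}
The module $D_{\mathrm{st}}(Q)$ is a quotient of the log crystalline cohomology of the reduction of $X'$. By the $p$-adic weight spectral sequence (cf.\ \cite{Mokrane}, \cite{Nakkajima}) and \cite{KM}, each eigenvalue of $\varphi^f$ on it is either $1$ or an algebraic integer with all complex absolute values $q^{b/2}$ for some $b>0$. Suppose that all eigenvalues are $1$. Then $N=0$. The jumps of the Hodge filtration are nonnegative with sum zero, so they are all zero. Thus $Q$ is unramified with unipotent Frobenius, and has a trivial quotient. This contradicts $(\dagger)_p$ for $k$.

So $\det Q=\chi^{-n}\mu$ with $n\geq0$, where $\alpha=q^n\mu(\Phi)$ is an algebraic integer with all complex absolute values $p^{w/2}$ for some $w>0$. If $n=0$, then $\mu$ has infinite order, and \eqref{det} shows that $p^\infty$ divides $[\F_L:\F_q]$. If $n>0$, then $\alpha$ is a Weil integer, and \eqref{char} and \eqref{det} give $M_\alpha\subset L$. Both conclusions contradict the hypotheses.
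\end{proof}

\begin{cor}\label{LT}
\leavevmode
\begin{enumerate}
\item Let $\varpi$ be a uniformizer of an MLF $k$. The Lubin--Tate extension $k_\varpi$ is quasi-highly Kummer-faithful if and only if $N_{k/\Q_p}(\varpi)$ is not a Weil integer.
\item For every $p$, some Lubin--Tate extension of $\Q_p$ is Kummer-faithful but not quasi-highly Kummer-faithful.
\item $\Q_p(\!(t)\!)$ is quasi-highly Kummer-faithful but not Kummer-faithful.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The residue field of $k_\varpi$ is finite. Put $a=N_{k/\Q_p}(\varpi)$. The image of $G_{k_\varpi}$ in $G_{\Q_p}^{\mathrm{ab}}$ is topologically generated by $\rec a$. By \eqref{lambda}, $M_\alpha\subset k_\varpi$ if and only if $a^{v(\alpha)}/\alpha^{v(a)}$ is a root of unity. This holds for some Weil integer $\alpha$ exactly when $a$ is a Weil integer.

(ii) Let $u\in\Z_p^\times$ be the unit root of $t^2-t+p$, and put $\varpi=pu$. Then $\varpi$ is a Weil integer of absolute value $p^{3/2}$, so its Lubin--Tate extension is not quasi-highly Kummer-faithful. On the other hand, $\varpi/p$ is not a root of unity, and $\varpi$ does not have absolute value $p^{1/2}$. By \cite[Corollary 1.2]{Ozeki}, the extension is Kummer-faithful.

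(iii) The first assertion is a case of Theorem \ref{main}. The second holds because $1+t$ is a divisible element of the multiplicative group.
\end{proof}

\end{document}
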